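\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{claim}{Claim}[lemma]

\newcommand{\tO}{\widetilde{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}

\title{Partially Dynamic All-Pairs Minimum Cuts in Simple Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a simple undirected graph on $n$ vertices that gains, or loses, $m\ge n$ edges one at a time. After every update we wish to report the exact minimum $(s,t)$-cut value of any queried pair $s,t$. The best known solutions either recompute a Gomory-Hu tree, in $m^{1+o(1)}$ time per update, or run the fully dynamic algorithm of [Kenneth-Mordoch and Krauthgamer, STOC 2026], in $n^{3/2+o(1)}$ time per update.

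We lower the amortized update time to\footnote{Factors polylogarithmic in $n$ are omitted in $\tO(\cdot)$.} $\tO(n)$ under insertions and to $n^{1+o(1)}$ under deletions, with polylogarithmic query time. As functions of $n$, both bounds are optimal up to subpolynomial factors under the $k$-Cycle hypothesis. Under insertions the total time is also $\tO(n^{5/2})$, a bound that was previously known only for one fixed pair [Goranci and Henzinger, ICALP 2023].
\end{abstract}

\section{Introduction}
The all-pairs minimum cut problem asks for the value $\lambda(s,t)$ of a minimum $(s,t)$-cut for every two vertices of an undirected graph. Gomory and Hu \cite{GH61} showed that one weighted tree encodes all these values and that $n-1$ max-flow computations suffice to find it. Six decades later the running time was brought down to $m^{1+o(1)}$ \cite{CKL22,ALPS23}. In a static graph, therefore, all pairs cost essentially no more than one pair.

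It has been open whether the same holds in a \emph{partially dynamic} simple graph, one that undergoes only insertions (incremental) or only deletions (decremental). For a fixed pair, augmenting paths handle $m$ insertions in $O(mn)$ total time \cite{GK18}, and Goranci and Henzinger \cite{GH23} gave an $\tO(n^{5/2})$ bound. Under deletions, running the threshold algorithm of \cite{BCK24} once for each flow value takes $mn^{1+o(1)}$ time.

For all pairs, Hartmann and Wagner \cite{HW11} showed how to reuse parts of a Gomory-Hu tree after an update, without a better worst-case guarantee. Efficient structures exist for a single update \cite{BP22,BKP26}, for cut values up to $(\log n)^{o(1)}$ \cite{JS21}, and for $(1\pm\epsilon)$-approximate answers \cite{GKP26}. For exact answers of unrestricted size, the only improvement over recomputation that we know of is due to Kenneth-Mordoch and Krauthgamer \cite{KK26}. They maintain a Gomory-Hu tree of a fully dynamic simple graph in $n^{3/2+o(1)}$ worst-case time per update. On a dense graph this totals $n^{7/2+o(1)}$, a factor of $n$ above the incremental single-pair bound.

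\subsection{Our results}
We match the single-pair bounds in both settings. Throughout, $m\ge n$ is the largest number of edges in the graph, and $M=\min\{m,n^{3/2}\}$.

\begin{theorem}\label{thm:inc}
Let $G$ be an initially empty simple graph on $n$ vertices that undergoes $m$ edge insertions. There is a randomized algorithm with total update time $\tO(nM)=\tO(\min\{mn,n^{5/2}\})$ that returns $\lambda(s,t)$ for any queried pair in $O(\log^3 n)$ time.
\end{theorem}

\begin{theorem}\label{thm:dec}
Let $G$ be a simple graph with $n$ vertices and $m$ edges that undergoes edge deletions. There is a randomized algorithm with total preprocessing and update time $mn^{1+o(1)}$ that returns $\lambda(s,t)$ for any queried pair in $O(\log^3 n)$ time.
\end{theorem}

Both theorems hold with high probability, also against an adversary who sees all previous answers. The incremental algorithm uses only augmenting paths, and needs no fast max-flow subroutine. An amortized cost of about $n$ per update is unavoidable under the following assumption.

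\begin{hypothesis}[$k$-Cycle \cite{AHR19,PVW20}]\label{hyp}
For every $\epsilon>0$ there is a $k$ such that no randomized algorithm detects a directed $k$-cycle in an $m$-edge digraph in $O(m^{2-\epsilon})$ time.
\end{hypothesis}

\begin{theorem}\label{thm:lb}
Assume Hypothesis~\ref{hyp} and let $\epsilon>0$. No incremental or decremental algorithm handles $O(n)$ updates and queries on an $n$-vertex simple graph with $O(n)$ edges in $O(n^{2-\epsilon})$ total time, preprocessing included. This holds even if all queries concern one fixed pair.
\end{theorem}

The table lists total update times for exact answers in simple graphs.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
reference & pairs & insertions & deletions\\\hline
\cite{GK18,GH23,BCK24} & one & $\tO(\min\{mn,n^{5/2}\})$ & $mn^{1+o(1)}$\\\hline
\cite{ALPS23}, rerun & all & $m^{2+o(1)}$ & $m^{2+o(1)}$\\\hline
\cite{KK26} & all & $mn^{3/2+o(1)}$ & $mn^{3/2+o(1)}$\\\hline
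this paper & all & $\tO(\min\{mn,n^{5/2}\})$ & $mn^{1+o(1)}$\\\hline
\end{tabular}
\end{center}

\noindent\textbf{Comparison with fully dynamic algorithms.} The algorithm of \cite{KK26} is deterministic, allows mixed updates and maintains an explicit tree. Our algorithms are randomized and amortized, and they answer value queries. Theorem~\ref{thm:lb} concerns sparse graphs, so we do not claim that $n^{5/2}$ is optimal for dense ones.

\subsection{Technical overview}
Consider insertions. For one pair, we keep a maximum flow and let the residual reachable set of the source grow until it meets the sink. Call this a \emph{search}. A search costs $\tO(M)$, and at most $n$ searches are needed. Our goal is to serve all pairs with $\tO(n)$ searches. The weights of a Gomory-Hu tree may sum to $\Omega(m)$, so we cannot afford one search per unit of weight.

Following \cite{AKT22,KK26}, we distinguish two kinds of minimum $(s,t)$-cuts. A cut is \emph{friendly} if both $s$ and $t$ keep a constant fraction of their edges on their own side, and \emph{unfriendly} otherwise.

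\paragraph*{The first obstacle: too many terminals.} Take a friendly cut of value about $K$. We sample $O(n/K)$ terminals and glue other vertices to adjacent terminals at random, in the spirit of star contraction \cite{AEG22}. As $G$ is simple, $s$ and $t$ each have $\Omega(K)$ distinct neighbors on their own side. So with constant probability both are glued to terminals and the cut survives. We then show that all connectivities up to $k$ among $r$ terminals can be maintained with $\tO(rk)$ searches. Here $rk=\tO(n)$ at every scale.

\paragraph*{The second obstacle: too many augmentations.} Suppose instead that almost all edges of $s$ cross the cut $S\ni s$. Then $S\setminus\{s\}$ has a small boundary, and so it avoids the set $Z$ of high-degree vertices that are well connected to $s$. Hence $S$ is a minimum \emph{isolating cut} \cite{LP20,AKT21} between $s$ and $Z$. Each of the $n$ vertices has such a cut, and its value may change $\Omega(\deg(s))$ times.

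Most of these changes need no search. If a new neighbor $x$ of $s$ already has edges into $Z$, the new unit of flow can take a path of length two. Each real augmentation uses up only one edge into $Z$, so two such edges per neighbor are enough to bound the number of real augmentations. A counting argument, which again uses simplicity, shows that only $O(n\log n)$ edges lack this support at any one scale, summed over all vertices and all times.

Under deletions, searches are replaced by the threshold algorithm of \cite{BCK24}. To bound how often it is restarted, we run the incremental analysis backwards in time.

\section{Preliminaries}
In a multigraph $H$, let $d_H(S)$ be the number of edges leaving a vertex set $S$. For $s\notin Z$, an \emph{$(s,Z)$-cut} is a set that contains $s$ and avoids $Z$, and $\lambda_H(s,Z)$ is the least value of such a cut. Among the minimum $(s,Z)$-cuts there is a \emph{smallest} one, which is contained in all the others. We omit the subscript for the input graph $G=(V,E)$, and write $e(s,S)$ for the number of neighbors of $s$ in $S$.

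Set $\lambda_H(a,a)=\infty$. Vertices $a,b$ are \emph{$j$-connected} if $\lambda_H(a,b)\ge j$. This is an equivalence relation, since
\begin{equation}\label{eq:tri}
\lambda_H(a,c)\ge\min\{\lambda_H(a,b),\lambda_H(b,c)\}.
\end{equation}

Every query has a unique correct answer. Once its own coins are fixed, an adaptive adversary therefore follows one fixed update sequence until the first error. So we analyze fixed sequences only.

\subsection{Flows}
A \emph{flow} from $s$ to $Z$ is an orientation of some of the edges, with net inflow zero outside $Z\cup\{s\}$ and nonnegative on $Z$. Its value is the net outflow of $s$. Its residual graph has the unused edges in both directions and the used edges reversed. If the set reachable from $s$ in the residual graph avoids $Z$, then the flow is maximum and this set is the smallest minimum $(s,Z)$-cut. Directed cycles can be removed from a flow in linear time. We use two known facts and include their short proofs.

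\begin{lemma}[see \cite{KL98}]\label{lem:support}
An acyclic flow of value at most $k$ in an $N$-vertex multigraph uses at most $2N\sqrt k$ edges of any simple subgraph.
\end{lemma}
\begin{proof}
Order the vertices topologically. At most $k$ flow edges leave each prefix, so at most $N\sqrt k$ flow edges advance by more than $\sqrt k$ positions. A simple graph has at most $N\sqrt k$ other edges.
\end{proof}

\begin{lemma}[\cite{CHR03}]\label{lem:compose}
Given $j$ edge-disjoint $a$--$b$ paths and $j$ edge-disjoint $c$--$b$ paths, with $a\ne c$, we can find $j$ edge-disjoint $a$--$c$ paths in their union in linear time.
\end{lemma}
\begin{proof}
Form a bipartite multigraph on the two families of paths, with one edge for each graph edge shared by two paths. Each path prefers shared edges closer to its start. Compute a stable matching, cut each matched path just after its matching edge, and pair up the unmatched paths, which all reach $b$. Each of the $j$ pairs connects $a$ to $c$. An edge retained by two different pairs would violate stability.
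\end{proof}

\subsection{Algorithmic tools}
\begin{lemma}[\cite{HLT01}]\label{lem:hlt}
A spanning forest of a graph can be maintained deterministically under edge insertions and deletions, with $\tO(1)$ amortized update time and $O(\log n)$ time per connectivity query.
\end{lemma}

The next two results are needed only for deletions. Capacities are polynomially bounded integers.

\begin{lemma}[\cite{CKL22,ALPS23}]\label{lem:static}
A maximum flow and a Gomory-Hu tree of a capacitated undirected graph with $m$ edges can be computed in $m^{1+o(1)}$ time, with high probability.
\end{lemma}

\begin{lemma}[\cite{BCK24}]\label{lem:detector}
Given a capacitated digraph with $m$ arcs, a source, a sink and a threshold $a$, a deterministic algorithm reports after every arc deletion whether a flow of value $a$ still exists. Its total time is $m^{1+o(1)}$.
\end{lemma}

We call an instance of Lemma~\ref{lem:detector} a \emph{detector}, and say that it \emph{fires} when no such flow remains.

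\section{All-pairs minimum cuts under insertions}
\subsection{The main algorithm}\label{sec:main}
Let $\D$ be the set of powers of two in $[1,n]$. Besides the degrees and connected components of $G$, we maintain two families of objects.

\paragraph*{Thickened copies.} For each $K\in\D$ we keep $\Theta(\log n)$ independent random multigraphs $H\supseteq G$, the \emph{copies of scale $K$}. A copy puts each vertex into its terminal set $T$ with probability $1/(2K)$. With high probability $K|T|=\tO(n)$. For each edge $vx$ of $G$ and each endpoint $x\in T$, the copy tosses a coin that shows heads with probability $1/144$. On heads it adds $2K$ edges parallel to $vx$, and $x$ becomes a \emph{center} of $v$. We maintain $\min\{\lambda_H(x,y),2K\}$ for all $x,y\in T$, as explained in Section~\ref{sec:term}.

\paragraph*{Isolating cuts.} For each $\kappa\in\D$, call a vertex \emph{heavy} if its degree is at least $8\kappa$. A \emph{class} is a maximal set of heavy vertices that are pairwise $\kappa$-connected in $G$. For heavy $s$, let $Z_\kappa(s)$ be its class with $s$ removed. We maintain the classes and the values $a_\kappa(s)=\lambda(s,Z_\kappa(s))$, as explained in Section~\ref{sec:iso}.

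\begin{algorithm}
\caption{\textsf{Query}$(s,t)$}
\lIf{$s$ and $t$ lie in different components}{\Return $0$}
$R\leftarrow\{\deg(s),\deg(t)\}$\;
\For{each copy $H$, of scale $K$, in which both $s$ and $t$ have a center}{
  pick a center $x$ of $s$ and a center $y$ of $t$\;
  \lIf{$\lambda_H(x,y)<2K$}{add $\lambda_H(x,y)$ to $R$}
}
\For{each $\kappa\in\D$ for which $s$ and $t$ lie in one class}{
  add $a_\kappa(s)$ and $a_\kappa(t)$ to $R$\;
}
\Return $\min R$\;
\end{algorithm}

\subsection{Proof of correctness}
Call a minimum $(s,t)$-cut $S$ \emph{friendly} if $e(s,S)\ge\deg(s)/36$ and $e(t,V\setminus S)\ge\deg(t)/36$. In a copy of scale $K$, a vertex is $2K$-connected to each of its centers. By \eqref{eq:tri}, any centers $x$ of $s$ and $y$ of $t$ therefore satisfy
\begin{equation}\label{eq:center}
\min\{\lambda_H(x,y),2K\}=\min\{\lambda_H(s,t),2K\}.
\end{equation}

\begin{lemma}\label{lem:friendly}
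With high probability the following holds at all times and for all pairs. If $\lambda(s,t)\in[K,2K)$ and some minimum $(s,t)$-cut is friendly, then in some copy $H$ of scale $K$ both $s$ and $t$ have centers and $\lambda_H(s,t)=\lambda(s,t)$.
\end{lemma}
\begin{proof}
Fix the time, the pair, a friendly cut $S$ and one copy. Since $\deg(s)\ge K$ and $G$ is simple, $s$ has at least $K/36$ neighbors in $S$. Fewer than $K/72$ vertices of $S$ meet more than $144$ cut edges. So we can choose a set $A\subseteq S$ of $\lceil K/72\rceil$ neighbors of $s$, each meeting at most $144$ cut edges. Choose $B\subseteq V\setminus S$ for $t$ in the same way. Let $W$ consist of $A$, $B$ and the endpoints of the cut edges, so that $|W|\le 6K$.

For $(a,b)\in A\times B$, consider the event that $T\cap W=\{a,b\}$, the coins of $sa$ and $tb$ show heads, and the at most $288$ coins of cut edges show tails. Its probability is at least
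\[
\frac{1}{(2K)^2}\Bigl(1-\frac1{2K}\Bigr)^{6K}\cdot\frac{1}{144^2}\Bigl(1-\frac1{144}\Bigr)^{288}=\Omega(K^{-2}).
\]
These $\Omega(K^2)$ events are disjoint, so one of them occurs with constant probability. In that case $s$ and $t$ have centers and $d_H(S)=d(S)$. As $H\supseteq G$, this gives $\lambda_H(s,t)=\lambda(s,t)$. Independence of the copies and a union bound finish the proof.
\end{proof}

A minimum cut of value less than $\kappa$ between two vertices of degree at least $8\kappa$ is friendly. Hence:

\begin{corollary}\label{cor:test}
With high probability, the components and the copies alone decide in $\tO(1)$ time whether two given heavy vertices are $\kappa$-connected.
\end{corollary}

\begin{lemma}\label{lem:query}
With high probability, \textsf{Query}$(s,t)$ always returns $\lambda(s,t)$.
\end{lemma}
\begin{proof}
Assume $\lambda(s,t)\ge1$. Every number in $R$ is at least $\lambda(s,t)$. For the copies this follows from \eqref{eq:center}, and the other numbers are values of cuts that separate $s$ from $t$.

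Let $S$ be a minimum $(s,t)$-cut. If it is friendly, then $\lambda(s,t)\in R$ by Lemma~\ref{lem:friendly} and \eqref{eq:center}. Otherwise assume by symmetry that $h=e(s,S)<\deg(s)/36$. If $h=0$, then $\lambda(s,t)=\deg(s)\in R$. If $h\ge1$, choose $\kappa\in\D$ with $9\kappa\le\deg(s)<18\kappa$, so that $h<\kappa/2$. Then
\[
\deg(t)\ge\lambda(s,t)\ge\deg(s)-h\ge8\kappa,
\]
so $s$ and $t$ lie in one class. The set $X=S\setminus\{s\}$ satisfies
\[
d(X)+\deg(s)-2h=d(S)\le\deg(s),
\]
so $d(X)\le2h<\kappa$. Thus no vertex of $X$ is $\kappa$-connected to $s$, and $S$ is an $(s,Z_\kappa(s))$-cut. It follows that $a_\kappa(s)\le\lambda(s,t)$.
\end{proof}

\subsection{Running many searches at once}
A \emph{search} in an incremental multigraph $H$ is specified by a source, a fixed flow $f$ with edge set $E(f)$, and a set $B$ of unused edges that are \emph{blocked}. It maintains the set of vertices reachable from the source in the residual graph of $f$ in $H-B$, with a tree of residual paths, and it reports each vertex that joins this set. A search may block an edge at the moment of its insertion, and may release a blocked edge later. The next lemma avoids showing every insertion to every search. Replacing the unused edges by a spanning forest follows \cite{KL98,GH23}.

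\begin{lemma}\label{lem:search}
In a multigraph with $O(n)$ vertices and polynomially many edges, $O(n)$ simultaneous searches can be maintained after $\tO(n^2)$ setup time. The amortized cost is $\tO(n+|E(f)|+|B|)$ for each search that is started, and $\tO(1)$ for each insertion, blocking or release.
\end{lemma}
\begin{proof}
Each search occupies one of $O(n)$ slots and keeps a spanning forest $F$ of $H-E(f)-B$. To obtain $F$ at the start, we delete $E(f)\cup B$ from a shared instance of Lemma~\ref{lem:hlt}, copy its forest, and reinsert the edges. Residual reachability is the same as reachability along $F$ and the reversed flow edges. These edges are scanned $O(1)$ times each during the whole search.

It remains to find the forests in which a new edge joins two components. Each vertex stores a vector with its component label in every slot, and unused slots hold $0$. When two components merge we relabel the smaller one, so a search causes $O(n\log n)$ label changes. Place a complete binary tree over each vector. Using one shared dictionary, give each tree node an identifier that is determined injectively by the identifiers of its children. A label change then costs $\tO(1)$. By descending the trees of two vertices, we list the slots in which they differ in $\tO(1)$ time per slot. Each listed slot either merges two components or blocks the edge. A release is an insertion into one slot only.
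\end{proof}

\subsection{Connectivity among few terminals}\label{sec:term}
\begin{lemma}\label{lem:term}
Let $H\supseteq G$ be an initially empty incremental multigraph with $O(n)$ vertices and $\tO(n^2)$ edges. Let $T$ be a fixed vertex set that meets every edge outside $G$, and let $k\le2n$ satisfy $k|T|=\tO(n)$. Then queries for $\min\{\lambda_H(x,y),k\}$ with $x,y\in T$ can be answered in $O(\log n)$ time, with total update time $\tO(nM)$ with high probability.
\end{lemma}
\begin{proof}
Order $T$ at random. For $0\le j\le k$, a \emph{$j$-group} is an equivalence class of $T$ under $j$-connectivity, and its \emph{leader} is its first element. Let $\ell_j(u)$ be the leader of the $j$-group of $u$. For every terminal $u$ except the first, define
\[
w(u)=\max\{j\le k:\ell_j(u)\ne u\},\qquad p(u)=\ell_{w(u)}(u).
\]
The first terminal has weight $w=-1$. Since $w(p(u))<w(u)$, the pointers $p$ form a tree. Climbing from $u$ as long as the weight is at least $j$ leads to $\ell_j(u)$. So if the edge from $u$ to $p(u)$ has weight $w(u)$, then $\min\{\lambda_H(x,y),k\}$ is the least weight on the tree path between $x$ and $y$. We rebuild a static path-minimum structure, in $\tO(n)$ time, whenever the tree changes.

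\begin{claim}\label{cl:changes}
With high probability, the pairs $(w(u),p(u))$ change $O(k|T|\log n)$ times in total.
\end{claim}
\begin{proof}[Proof of claim]
Each change alters some $\ell_j(u)$. Fix $u$ and $j$. The successive $j$-groups of $u$ are nested and independent of the random order, so we can list $T$ in such a way that all of them are prefixes. Each new leader precedes, in the random order, everything listed before it. The number of such records is a sum of independent indicators with mean $O(\log n)$. Hence it is $O(\log n)$ with high probability.
\end{proof}

For each $u$ we store an acyclic flow of value $w(u)$ from $u$ to $p(u)$. By Lemma~\ref{lem:support} it uses $O(M)$ edges of $G$. It decomposes into at most $k$ simple paths, so it uses at most $2k|T|=\tO(n)$ other edges. If $w(u)<k$, we run a search for this flow and denote its reachable set by $S_u$.

Insert one edge and let the searches grow, keeping the old tree and flows for now. A \emph{witness of weight $j<k$} is one of the following:
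\begin{itemize}
\item a pair $u,p(u)$ with $w(u)=j$ and $p(u)\in S_u$;
\item a pair of siblings $u,v$ of weight $j$ with $u\in S_v$ and $v\in S_u$.
\end{itemize}

\begin{claim}
The leaders of two old $(j+1)$-groups are now $(j+1)$-connected if and only if a chain of witnesses of weight $j$ joins them.
\end{claim}
\begin{proof}[Proof of claim]
Connectivities rise by at most one, so it suffices to look inside one old $j$-group, with leader $q$. The leaders in question are $q$ and its children of weight $j$. Such a child $u$ is now $(j+1)$-connected to $q$ exactly when $q\in S_u$. Otherwise $S_u$ is the smallest minimum $(u,q)$-cut, and its value is $j$.

Let $u,v$ be two such children. If both are $(j+1)$-connected to $q$, they are joined by a chain through $q$. If only $v$ is, then $v\notin S_u$, and they do not form a witness. Suppose neither is. If $u$ and $v$ are $(j+1)$-connected, then neither $S_u$ nor $S_v$ separates them, so they form a witness. If they are not, take a cut of value $j$ between them, and say that its side without $q$ contains $u$. This side is a minimum $(u,q)$-cut. It therefore contains $S_u$, and so $v\notin S_u$.
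\end{proof}

The same argument shows that no witness existed before the insertion. So every witness is found by an $O(1)$-time test when a vertex joins some $S_u$. If there is none, nothing changes. Otherwise we compute the new values $w',p'$ and the new flows in two steps.
\begin{enumerate}[(1)]
\item Suppose $w(u)=j<k$ and the new $(j+1)$-group of $u$ has a leader $v\ne u$. Then $w'(u)=j+1$ and $p'(u)=v$. Here $v$ is $p(u)$ or a sibling of weight $j$. In the second case, Lemma~\ref{lem:compose} turns the old flows of $u$ and $v$ into a flow of value $j$ from $u$ to $v$. In both cases one augmentation gives the new flow.
\item Every other $u$ keeps its weight $j$. Its parent $q$ changes only if $q$ no longer leads its $j$-group. Then $q$ was handled in step (1), $w'(q)=j$ and $p'(u)=p'(q)$. We apply Lemma~\ref{lem:compose} to the old flow of $u$ and the new flow of $q$.
\end{enumerate}
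Finally we remove cycles from the new flows and restart their searches. Each changed pair costs $\tO(M)$ by Lemma~\ref{lem:search}. By Claim~\ref{cl:changes}, the total time is $\tO(n^2+k|T|M)=\tO(nM)$.
\end{proof}

\subsection{Maintaining isolating cuts}\label{sec:iso}
We first treat one source $s$ in an abstract setting, which will be used again for deletions. Consider a sequence of \emph{states} $(G_i,Z_i)$, where the simple graphs $G_i$ and the sets $Z_i\not\ni s$ both grow with $i$. An edge $xz$ is an \emph{anchor of $x$} if $z\in Z_i$ in every state that contains this edge. Each edge at $s$ is labelled \emph{anchored} or \emph{loose}. The labelling is \emph{valid} if every state that contains an anchored edge $sx$ also contains two anchors of $x$.

\begin{algorithm}
\caption{\textsf{Isolate}$(s)$}
$f\leftarrow$ the empty flow, and $c(x)\leftarrow0$ for all $x$\;
\tcp{an edge $sx$ is blocked while it is anchored and $c(x)\le1$}
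\For{each state $(G_i,Z_i)$}{
  \While{some residual path from $s$ to $Z_i$ avoids the blocked edges}{
    take such a path that is simple and meets $Z_i$ only in its last vertex\;
    augment $f$ along it and remove cycles from $f$\;
    $c(x)\leftarrow c(x)+1$, where $x$ is the second-to-last vertex of the path\;
  }
  report the value of $f$ plus the number of blocked edges of $G_i$\;
}
\end{algorithm}

\begin{lemma}\label{lem:isolate}
Suppose the labelling is valid and has $L$ loose edges. Then \textsf{Isolate} reports $\lambda_{G_i}(s,Z_i)$ in every state and augments at most $2L$ times. Moreover, there is a set $Y$ of at most $2L$ vertices such that, in every state, each neighbor of $s$ inside the smallest minimum $(s,Z_i)$-cut belongs to $Y$.
\end{lemma}
\begin{proof}
Let $A$ be the number of augmentations, and let $Y$ be the set of all $x$ for which $sx$ is at some point present and unblocked. The final flow has value $A$ and leaves $s$ through such edges only. At most $A/2$ vertices reach $c(x)\ge2$. Hence $A\le|Y|\le L+A/2$, which gives $A\le|Y|\le2L$.

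Consider the end of the while-loop in some state. Let $S$ be the set reachable from $s$ in the residual graph without the blocked edges, and let $sx$ be blocked. An augmenting path can use an anchor $xz$ only as its last edge, because $z$ is a sink whenever this edge exists. Since $c(x)\le1$, one of the two anchors of $x$ has never been used. Its other endpoint is in $Z_i$, so $x\notin S$.

Thus all blocked edges leave $S$, and $d_{G_i}(S)$ equals the reported number. We also obtain a flow of this value, by adding one unit for each blocked edge $sx$. This unit ends at $x$ if $x\in Z_i$, and otherwise continues along an unused anchor of $x$. These anchors are distinct, as each has just one endpoint outside $Z_i$. So $S$ is a minimum cut. It contains the smallest one, and all neighbors of $s$ in $S$ belong to $Y$.
\end{proof}

Now fix $\kappa\in\D$, and let time $\tau$ be the moment after the $\tau$-th insertion.

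\paragraph*{Names and lives.} A class at time $\tau$ inherits the \emph{name} of a largest class of time $\tau-1$ that it contains, with ties broken arbitrarily. If it contains none, it gets a fresh name. Thus a vertex loses a name only when that name disappears for good. A \emph{life} of $s$ is a maximal time interval in which $s$ is heavy and keeps one name. Each renaming at least doubles the class of $s$, so $s$ has at most $1+\log_2 n$ lives. In each life we run \textsf{Isolate}$(s)$ afresh on the states $(G,Z_\kappa(s))$.

\paragraph*{Labels.} When a life of $s$ with name $\nu$ begins, each existing edge $sx$ is \emph{registered} at the pair $(\nu,x)$ as an \emph{old} edge. An edge $sx$ inserted later in the life is registered at $(\nu,x)$ as a \emph{new} edge. For this life, $sx$ is loose if it is one of the first two edges of its kind, old or new, registered at $(\nu,x)$. Otherwise it is anchored.

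\begin{lemma}\label{lem:valid}
The labelling is valid in every life.
\end{lemma}
\begin{proof}
Let $sx$ be anchored, and let $z_1x$ and $z_2x$ be earlier edges of the same kind at $(\nu,x)$. A vertex has at most one life under the name $\nu$, and $G$ is simple, so $s,z_1,z_2$ are distinct. Within the life of $s$, both edges are present whenever $sx$ is. If they are old, then $z_1$ and $z_2$ carry the name $\nu$ throughout the life of $s$. If they are new, then $z_i$ carries the name $\nu$ from the insertion of $z_ix$ until the name disappears. In both cases the two edges are anchors of $x$.
\end{proof}

\paragraph*{Finding the classes.} Rank the heavy vertices by the time at which they become heavy, with ties broken arbitrarily. A vertex is a \emph{founder} if, at the time it becomes heavy, it is not $\kappa$-connected to any vertex of earlier rank. Every heavy vertex $v$ is $\kappa$-connected, from the time it becomes heavy, to some founder $\varphi(v)$.

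Lemma~\ref{lem:count} below shows that there are at most $n/(4\kappa)$ founders. We add $\lceil n/(4\kappa)\rceil$ isolated dummy vertices to $G$ and run Lemma~\ref{lem:term} with these as terminals and $k=\kappa$. A newly heavy vertex is tested against all founders by Corollary~\ref{cor:test}. If it is a founder itself, we join it to an unused dummy by $\kappa$ parallel edges. Two used dummies are then $\kappa$-connected exactly when their founders are $\kappa$-connected in $G$. Whenever the terminal tree changes or a vertex becomes heavy, we recompute all classes and names in $\tO(n)$ time.

\subsection{Running time analysis}
\begin{lemma}\label{lem:count}
For each $\kappa\in\D$ there are at most $n/(4\kappa)$ founders. The number of loose edges, summed over all lives of all vertices, is at most $8n(1+\log_2 n)$.
\end{lemma}
\begin{proof}
For each vertex $x$, list its heavy neighbors in the order in which they become heavy neighbors of $x$, with ties broken by rank. When $s$ is appended after $y$, call the path $y,x,s$ a \emph{link}. An edge $sx$ lies on at most two links through $x$ and at most two through $s$, so on at most four links. A link is \emph{crossing} if its ends are not $\kappa$-connected at the time it is created. Let $N$ be the number of founders.

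We first show that at most $4\kappa N$ links are crossing, using the forests of \cite{NI92}. View a crossing link $y,x,s$ as an edge between $\varphi(y)$ and $\varphi(s)$. In order of creation, put each such edge into the first of the forests $F_1,F_2,\dots$ in which it closes no cycle. When the link is created, some cut of value less than $\kappa$ separates $y$ from $s$. This cut keeps each heavy vertex $v$ with $\varphi(v)$, and it separates the ends of fewer than $4\kappa$ existing links. So one of $F_1,\dots,F_{4\kappa}$ has no edge across the cut, and the new edge closes no cycle there. Hence only $4\kappa$ forests are used, each with at most $N$ edges.

On becoming heavy, a founder is appended to $8\kappa$ lists. Each time it either starts the list, which happens at most $n$ times overall, or it creates a crossing link. Therefore
\[
8\kappa N\le n+4\kappa N.
\]
So $N\le n/(4\kappa)$, and at most $n$ links are crossing.

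Cut all lists at their crossing links. This leaves at most $2n$ segments. From the time a vertex joins a segment, it lies in one class with the first vertex of that segment. Hence, if an edge is registered at $(\nu,x)$, then $\nu$ is a name of the first vertex of some segment in the list of $x$. So at most $2n(1+\log_2 n)$ pairs $(\nu,x)$ ever receive an edge. Each pair accounts for at most four loose edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inc}]
The answers are correct by Lemma~\ref{lem:query}. A query inspects $O(\log^2 n)$ copies in $O(\log n)$ time each. A copy has at most $m+2K|T|n=\tO(n^2)$ edges, so Lemma~\ref{lem:term} maintains it in $\tO(nM)$ time. By Lemmas~\ref{lem:term} and~\ref{lem:count}, the same bound holds for the classes at each scale $\kappa$.

For a fixed $\kappa$, we run all instances of \textsf{Isolate} through one instance of Lemma~\ref{lem:search}. A search is started at the beginning of each life and after each augmentation. By Lemmas~\ref{lem:isolate}, \ref{lem:valid} and~\ref{lem:count}, there are $O(n\log n)$ searches. Each has fewer than $n$ blocked edges and, by Lemma~\ref{lem:support}, a flow with $O(M)$ edges. So the searches cost $\tO(nM)$ in total.

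To notice when a search reaches a sink, we check the name of every vertex that joins its reachable set. We also test every newly named vertex against all current searches, which takes $\tO(n^2)$ time overall. Registration takes $\tO(m)$ time. Since $m\le n^2\le nM$, summing over all scales and copies gives $\tO(nM)$.
\end{proof}

\section{All-pairs minimum cuts under deletions}
\subsection{The main algorithm}
We keep the objects of Section~\ref{sec:main} and the procedure \textsf{Query}. Lemmas~\ref{lem:friendly} and~\ref{lem:query} concern one graph at a time, so they still apply. Components are maintained by Lemma~\ref{lem:hlt}. For the analysis, we extend the deletions until $G$ is empty. Read backwards, the sequence is then an insertion sequence.

\paragraph*{Thickened copies.} All coins are tossed at the start, and parallel edges are stored as capacities. Deleting an edge also removes its parallel edges and the centers it provided. In each copy we read the tree $(w,p)$ of Lemma~\ref{lem:term} off a static Gomory-Hu tree. For each terminal $u$ with $w(u)\ge1$, a detector watches the inequality $\lambda_H(u,p(u))\ge w(u)$. As long as none fires, all values $\min\{\lambda_H(x,y),2K\}$ are unchanged, by \eqref{eq:tri}. When one fires, we recompute the tree and restart the detectors of the terminals whose pair $(w,p)$ changed.

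\paragraph*{Classes.} Whenever one of these detectors fires or a component splits, we recompute a Gomory-Hu tree of $G$ and all classes. After any other deletion, we only remove the vertices that cease to be heavy. A changed class passes its name to a largest class that it contains, and the other classes it contains get fresh names. Read backwards, this is the naming rule of Section~\ref{sec:iso}. We use the lives and labels of the reversed sequence, the labels only in the analysis.

No split of a class is missed. Suppose $\lambda(s,t)$ drops from $\kappa$ to $\kappa-1$ while $s$ and $t$ stay heavy. If $\kappa=1$, a component splits. Otherwise, by Lemma~\ref{lem:friendly} and \eqref{eq:center}, some copy of scale $\kappa/2$ has centers $x,y$ of $s,t$ with $\lambda_H(x,y)=\kappa-1$ after the deletion. They were also centers before it, so $\lambda_H(x,y)$ was then at least $\kappa$. Hence a detector fires.

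\paragraph*{Isolating cuts.} Fix $\kappa$ and a life of $s$, and write $Z=Z_\kappa(s)$. We cannot afford a new detector whenever an edge $sx$ is deleted. Instead we postpone this deletion and cancel it against the next deletion of an edge from $x$ to $Z$.

The life is divided into \emph{phases}. At the start of a phase we compute $a=\lambda(s,Z)$ and the smallest minimum $(s,Z)$-cut $S$. We also build a network $\N$ on $V$, a sink $\omega$, and one node $[x,y]$ for each ordered pair of adjacent vertices. It has an arc $x\to[x,y]$ of capacity $1$, an arc $[x,y]\to y$ of infinite capacity and, if $y\in Z$, an arc $[x,y]\to\omega$ of infinite capacity. (Capacity $n$ serves as infinity.) We start a detector on $\N$ with source $s$, sink $\omega$ and threshold $a$. Initially no vertex is \emph{stale}. A deletion is handled as follows.
\begin{enumerate}[(1)]
\item If the deleted edge is $sx$, make $x$ stale and leave $\N$ unchanged.
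\item Otherwise treat both orders $(x,y)$ of its endpoints. If $x$ is stale and $y\in Z$, then $x$ stops being stale and becomes \emph{settled}, and the node $[x,y]$ becomes \emph{frozen}. If not, delete the arc $x\to[x,y]$.
\item Afterwards, for each $y$ that leaves $Z$, delete the arcs $[x,y]\to\omega$ of all unfrozen nodes $[x,y]$.
\end{enumerate}
The phase ends when a vertex of $S$ becomes stale or the detector fires. Until then, we report $a$ minus the number of edges at $s$ deleted during the phase.

Let $G^+$ be $G$ together with the edges $sx$ for all stale $x$. Let $g$ be the number of vertices settled in the current phase.

\begin{lemma}\label{lem:network}
The maximum flow value in $\N$ is $\lambda_{G^+}(s,Z)+g$. While the phase continues, the reported value is $\lambda(s,Z)$.
\end{lemma}
\begin{proof}
Fix the set $U\ni s$ of vertices of $V$ on the source side, and place the other nodes optimally. A surviving arc $x\to[x,y]$ is then cut exactly when $x\in U$, and either $y\notin U$ or $[x,y]$ has an arc to $\omega$. For $y\in Z$ all nodes $[x,y]$ have such an arc, so removing $y$ from $U$ never raises the cost. Assume therefore that $U\cap Z=\emptyset$.

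The edges of $G^+$ contribute $d_{G^+}(U)$. The remaining unit arcs belong to settled vertices. A settled vertex $x$ has the arcs $s\to[s,x]$ and $x\to[x,s]$, and one arc into a frozen node. If $x\notin U$, only the first of these is cut, and if $x\in U$, only the last. So $U$ costs $d_{G^+}(U)+g$, which proves the first statement.

The cost of $S$ starts at $a$ and never rises. So while the detector has not fired, $S$ is a minimum cut of $G^+$, of value $a-g$. All stale vertices lie outside $S$, so each of their edges to $s$ crosses $S$. Removing these edges thus lowers the minimum cut value by exactly their number.
\end{proof}

\subsection{Running time analysis}
\begin{lemma}\label{lem:phases}
A life with $L$ loose edges has at most $6L+1$ phases.
\end{lemma}
\begin{proof}
Record the state $(G^+,Z)$ at the start of every phase and after every deletion. These states shrink, so in reverse they form a sequence as in Section~\ref{sec:iso}. The labelling remains valid for this sequence. Indeed, let $sx$ be anchored. By Lemma~\ref{lem:valid}, $x$ has two anchors as long as $sx$ is in $G$, and so it still has them right after $sx$ is deleted. If one of them is deleted while $x$ is stale, then $x$ becomes settled and $sx$ leaves $G^+$ in the same step. So Lemma~\ref{lem:isolate} applies. It gives a set $Y$ with $|Y|\le2L$ that contains, in every recorded state, all neighbors of $s$ in the smallest minimum cut.

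If a phase ends because some $x\in S$ becomes stale, then $x\in Y$. Each edge is deleted once, so at most $2L$ phases end in this way. For the other phases, consider
\[
\gamma=\deg_{G^+}(s)-\lambda_{G^+}(s,Z).
\]
We have $0\le\gamma\le2L$, because every edge from $s$ to $V\setminus Y$ crosses the smallest minimum cut. By Lemma~\ref{lem:network}, $\gamma$ equals the degree of $s$ at the start of the phase minus the maximum flow value in $\N$. So $\gamma$ never falls within a phase, and it rises when the detector fires.

Between two phases, the edges to stale vertices are dropped from $G^+$. Those that cross the smallest minimum cut lower its value and the degree of $s$ equally. So $\gamma$ falls by at most the number of stale vertices inside this cut. These vertices lie in $Y$, and each is dropped only once. The total fall of $\gamma$ is therefore at most $2L$, and the detector fires at most $4L$ times.
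\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Claim~\ref{cl:changes} uses only that the groups are nested over time, so it applies here too. When the detector of a terminal fires, the pair of that terminal changes. Hence the copies and classes need $\tO(n)$ static computations and $\tO(n)$ detectors in total. By Lemma~\ref{lem:phases}, and Lemma~\ref{lem:count} for the reversed sequence, there are $O(n\log n)$ phases at each scale. Every static computation, detector and phase costs $m^{1+o(1)}$ by Lemmas~\ref{lem:static} and~\ref{lem:detector}, including the time to pass all deletions to it. The total is $mn^{1+o(1)}$.
\end{proof}

\section{A lower bound under Hypothesis~\ref{hyp}}
The reduction combines three standard steps: color coding \cite{AYZ95}, cycle detection by a series of dynamic queries \cite{PVW20}, and the simulation of an arc by three undirected edges (see \cite{Mad11}).

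\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take a digraph with $m$ arcs and no isolated vertices. Color its vertices at random with $\mathbb{Z}_k$, and keep only the arcs from color $i$ to color $i+1$. Split each vertex $v$ of color $0$ into a vertex $v$ with its outgoing arcs and a vertex $v'$ with its incoming arcs. Call the result $D$. A path from some $v$ to $v'$ yields a $k$-cycle. Conversely, a $k$-cycle yields such a path with probability at least $k^{-k}$.

Add two vertices $s,t$, and replace each arc $(x,y)$ of $D$ by the undirected edges $xy$, $sy$ and $xt$. These edges contribute $3$ to an $(s,t)$-cut $U$ if $x\in U$ and $y\notin U$, and they contribute $1$ otherwise. So the minimum $(s,t)$-cuts are exactly those left by no arc of $D$.

To test a vertex $v$, insert $sv$ and $v't$. The value $\lambda(s,t)$ stays the same exactly when some minimum cut contains $v$ but not $v'$, that is, when $v$ does not reach $v'$. Then insert $vt$ and $sv'$. The four edges together add $2$ to every $(s,t)$-cut, so they do not affect later tests. For deletions, start with all four edges for every $v$. To test $v$, delete $vt$ and $sv'$ and check whether $\lambda(s,t)$ falls by $2$; then delete $sv$ and $v't$.

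Finally, subdivide every edge with a private vertex. This makes the graph simple and preserves $\lambda(s,t)$. There are $O(m)$ vertices, edges and operations. An algorithm with total time $O(n^{2-\epsilon})$, repeated $O(k^k)$ times with independent colorings, would detect $k$-cycles in $\tO(m^{2-\epsilon})$ time for every fixed $k$. This contradicts Hypothesis~\ref{hyp}.
\end{proof}

\end{document}
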